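# Sum rules of all orders and multiplet line shapes for spinor quantum gases in states with well-defined spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of products of any number of matrix elements of a spin-independent two-body interaction are evaluated over a multiplet of $N$ particles in distinct orbitals. The exchange integrals and the irreducible representation of the symmetric group are arbitrary. One closed-form generating function reproduces the sums of every order, with an error bound that is uniform in the representation. When no small group of orbitals dominates, this function determines the limiting distribution of the multiplet energies. For spin-1/2 particles the distribution is an explicit convolution of noncentral chi-square and geometric laws, and a spin-dependent external field can be included. A necessary and sufficient condition for a Gaussian line shape is obtained for any fixed number of spin states, away from full polarization. For a broad class of dense couplings, the multiplets that contain most of the states are not Gaussian.

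## Introduction

A weak spin-independent interaction splits a configuration of a spinor gas into multiplets, labeled by Young diagrams. A typical multiplet contains exponentially many levels, so traces are the natural means of describing it. Heitler [1] found the average multiplet energy. Yurovsky [2] derived sum rules for squared matrix elements, which give the multiplet width for spin-1/2 particles, and extended them to spin-dependent two-body interactions [3]. These rules are of the first and second order. They leave open how the levels are distributed within a multiplet.

Higher moments are studied in statistical spectroscopy, where a trace is separated into universal coefficients and sums of interaction matrix elements [4,5]. Gaussian level densities are the usual outcome for random interactions [4,6]. They have been proved for several classes of spin Hamiltonians on the full Hilbert space [7,8]. Within a single irreducible representation of the symmetric group, Evans [9] proved a Gaussian law for a chain with independent Gaussian couplings.

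Non-Gaussian laws are known in other settings. Guţă and Butucea [10] showed that permutation-invariant observables in product states converge to polynomials in oscillator variables. Campbell, Köstler, and Nica [11] found the limit law for star transpositions under characters of the infinite symmetric group. Neill, Liu, Martin, and Roggero [12] obtained non-Gaussian level densities for certain all-to-all Heisenberg models. They conjectured that the cause is a coupling matrix with few nonzero eigenvalues.

The present work treats arbitrary deterministic couplings within one arbitrary multiplet. Its main result, Eqs. (20) and (21), gives the moments of all orders in closed form, with a controlled error. The Gaussian law of Ref. [9] follows as a special case, and the conjecture of Ref. [12] acquires a precise counterpart for a fixed multiplet. The derivation adapts two established ideas. One is the separation of a quadratic statistic into linear and degenerate parts [13,14]. The other is the averaging of transpositions used by Olshanski and Okounkov for the infinite symmetric group [15].

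Section I decomposes the Hamiltonian. Section II gives exact sum rules of every order, and Sec. III sums them for large $N$. Line shapes are obtained in Sec. IV. The Appendix proves the group-theoretical relations used in Sec. III.

## I. The Hamiltonian and its decomposition

Let $N\ge3$ particles with $M$ spin states occupy distinct orbitals $n_1,\dots,n_N$. A multiplet is labeled by the Young diagram $\lambda$ of its spin wavefunctions. For $M=2$, this diagram is $[N/2+S,N/2-S]$, where $S$ is the total spin. Within a multiplet, the matrix of the interaction $\sum_{i\ne j}V(\mathbf r_i-\mathbf r_j)$ is a constant plus [1,2]

$$
H_{\rm ex}=\sum_{i<j}J_{ij}\mathcal P_{ij},\qquad J_{ij}=\pm2\langle n_jn_i|V|n_in_j\rangle . \tag{1}
$$

The upper sign refers to bosons and the lower one to fermions. Here $\mathcal P_{ij}$ is the orthogonal matrix of a transposition in the irreducible representation $\lambda$, of dimension $f_\lambda$. The eigenvalues of (1) are the first-order energies, up to the constant. Below, $\lambda$ is any diagram with $N$ boxes and $J_{ij}=J_{ji}$ are any real numbers. The normalized trace is $\tau(A)=\operatorname{Tr}A/f_\lambda$.

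Let $\bar J$ be the average of $J_{ij}$ over $i\ne j$. Define a vector $a$ and a symmetric $N\times N$ matrix $K$ with zero diagonal by

$$
a_i=\frac1{N-2}\sum_{j\ne i}(J_{ij}-\bar J),\qquad J_{ij}=\bar J+a_i+a_j+K_{ij}\quad(i\neq j). \tag{2}
$$

Direct summation gives

$$
\sum_i a_i=0,\qquad \sum_jK_{ij}=0 . \tag{3}
$$

The term with $\bar J$ in (1) commutes with all permutations and is a constant by Schur's lemma. The terms with $a$ give $\sum_ja_jX_j$, where $X_j=\sum_{i\ne j}\mathcal P_{ij}$. For any permutation $\mathcal P$ and for $i\ne j$,

$$
\mathcal PX_j\mathcal P^{-1}=X_{\mathcal Pj},\qquad [X_i,X_j]=\mathcal P_{ij}(X_j-X_i). \tag{4}
$$

The second relation holds because $X_i-\mathcal P_{ij}$ contains only permutations that fix $j$, so that $[X_i,X_j]=[\mathcal P_{ij},X_j]$.

Each $X_j$ is conjugate to the Jucys–Murphy element $X_N$ [16]. Its eigenvalues are therefore the contents (column number minus row number) of the removable boxes $\square$ of $\lambda$, with multiplicities $f_{\lambda-\square}$. Let $c$ be a random variable taking these values with probabilities $f_{\lambda-\square}/f_\lambda$, and let $\langle\cdot\rangle$ denote the average over $c$. Put

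$$
W=\max|c-\langle c\rangle|,\qquad x=\frac{c}{N-1},\qquad y=\frac{c-\langle c\rangle}{W},\qquad v^2=\langle c^2\rangle-\langle c\rangle^2 . \tag{5}
$$

If $W=0$, set $y=0$. Replacing $c$ by $X_j$ defines Hermitian matrices $x_j$ and $y_j$ of norm at most one. The Hamiltonian counted from the average multiplet energy is then

$$
H=H_{\rm ex}-\tau(H_{\rm ex})=\sum_jb_jy_j+\frac12\sum_{i\ne j}K_{ij}\mathcal P_{ij},\qquad b=Wa . \tag{6}
$$

The energy scale $\Delta$ and the small parameter $\eta$ are defined by

$$
\rho_i^2=b_i^2+\sum_jK_{ij}^2,\qquad \Delta^2=\sum_i\rho_i^2,\qquad
\eta=\frac{\max_i\rho_i}{\Delta}+\frac{W|a|^2}{\Delta^2}, \tag{7}
$$

where $|a|$ is the Euclidean norm. The trivial case $\Delta=0$ is excluded. The first term of $\eta$ measures the largest share of one orbital in the couplings and is at least $N^{-1/2}$. The second term is at most $1/W$, and it vanishes if $b=0$.

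For spin-1/2 particles, the field $\hat U_0=\sum_jU(\mathbf r_j)\hat s_z(j)$ fits the same scheme. Label the spins by their orbitals, and let $u_j=\langle n_j|U|n_j\rangle$ have the mean $\bar u$. Within a multiplet with $S>0$, the Wigner–Eckart theorem replaces $\hat s_z(j)$ by $S_z\,\hat{\mathbf s}(j)\cdot\hat{\mathbf S}/[S(S+1)]$. Since $\hat{\mathbf s}(j)\cdot\hat{\mathbf S}=X_j/2+\text{const}$, the spin-conserving block of $\hat U_0$ shifts the average energy by $S_z\bar u$ and changes

$$
a_j\to a_j+\frac{S_z}{2S(S+1)}(u_j-\bar u). \tag{8}
$$

All results below therefore apply to this block as well, alone or added to the interaction.

## II. Exact sum rules

The sum of order $k$ is

$$
\sum_{r_1,\dots,r_k}H_{r_1r_2}H_{r_2r_3}\cdots H_{r_kr_1}=f_\lambda\,\tau(H^k).
$$

Expand $H^k$ using (6). Each term is specified by a word $\omega$ of $k$ letters, $y$ or $\mathcal P$, and by particle labels placed in the *slots* of these letters. A letter $y$ has one slot and a letter $\mathcal P$ has two. Let $e(\omega)$ be the number of letters $\mathcal P$.

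By (4), the trace of a term depends only on the partition $\pi$ of its slots into blocks of equal labels. Denote this trace by $F_\pi$. Set $F_\pi=0$ if $\pi$ has more than $N$ blocks or joins the two slots of one letter, since such terms do not occur.

Write $\pi\le\sigma$ if $\pi$ is obtained by splitting blocks of $\sigma$. Möbius inversion on set partitions [17] gives

$$
F_\pi=\sum_{\sigma\le\pi}Y_\sigma,\qquad
Y_\sigma=\sum_{\pi\le\sigma}F_\pi\prod_{B\in\sigma}(-1)^{n_B-1}(n_B-1)!, \tag{9}
$$

where $n_B$ is the number of parts into which $\pi$ splits the block $B$. Interchanging the sums over labels and over $\sigma$ leads to

$$
\tau(H^k)=\sum_\omega 2^{-e(\omega)}\sum_\sigma Y_\sigma T_\sigma . \tag{10}
$$

Here $T_\sigma$ is the product of the $k$ coefficients $b$ and $K$, with one index for each block of $\sigma$, summed over all indices *without restrictions*.

The factors $Y_\sigma$ are universal: they depend on $\lambda$ but not on the couplings. Since $|F_\pi|\le1$, they are bounded by a constant depending only on $k$. The sums $T_\sigma$ vanish if a block contains a single slot, by (3). They also vanish if a block contains both slots of one letter, because $K_{ii}=0$. In every remaining term, each index belongs to at least two different coefficients.

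Let $\chi_\mu$ be the character of the class with nontrivial cycle lengths $\mu$, divided by $f_\lambda$. For $k=2$ and $N\ge4$, Eq. (10) and the identity $\sum_jy_j=0$ give

$$
\tau(H^2)=\frac{N}{N-1}v^2|a|^2+\frac12(1-2\chi_3+\chi_{22})\operatorname{tr}K^2 . \tag{11}
$$

This is the squared width of Ref. [2] in the present variables.

For $k=3$ and $a=0$, eight partitions into three pairs and four partitions into two triples contribute. For $N\ge6$, Eq. (9) then gives

$$
\tau(H^3)=(\chi_2-3\chi_4+3\chi_{32}-\chi_{222})\operatorname{tr}K^3
+(-\chi_2+5\chi_4-6\chi_{32}+2\chi_{222})\sum_{i,j}K_{ij}^3 . \tag{12}
$$

Thus, every moment separates into universal factors and sums of couplings, as is familiar from statistical spectroscopy [5]. The advantage of the form (10) is that no term exceeds the order $\Delta^k$, so that no large cancellations remain. This is shown and used in the next section.

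## III. Sum rules for a large number of particles

In this section, constants implied by $O(\cdot)$ depend only on the order $k$.

### A. The leading terms

For $d\ge2$ sequences, the Cauchy–Schwarz inequality gives

$$
\sum_i\prod_{t=1}^d|h_t(i)|\le\prod_{t=1}^d\Big(\sum_i|h_t(i)|^2\Big)^{1/2}.
$$

Apply it to the indices of $T_\sigma$ one after another. Each step replaces the coefficients containing that index by their Euclidean norms over it. Every other index still belongs to at least two factors. For a word with $r$ letters $y$, the result is

$$
|T_\sigma|\le|b|^r(\operatorname{tr}K^2)^{(k-r)/2}\le\Delta^k. \tag{13}
$$

Suppose that a block has $d\ge3$ slots. Fix its index $i$ and treat the other indices in the same way. Each of the $d$ coefficients containing $i$ contributes at most $\rho_i$. Therefore

$$
|T_\sigma|\le\Delta^{k-d}\sum_i\rho_i^d\le\Delta^{k-1}\max_i\rho_i\le\eta\Delta^k . \tag{14}
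$$

Up to $O(\eta\Delta^k)$, only partitions into pairs remain in (10).

Regard the pairs as vertices and the letters $\mathcal P$ as edges. A connected component with $n$ letters is then one of two kinds:

- A *ring* has $n\ge2$ edges and contributes the factor $\operatorname{tr}K^n$ to $T_\sigma$.
- A *chain* has $n-2\ge0$ edges and a letter $y$ at each end. It contributes $b^TK^{n-2}b$.

For these partitions, Eq. (9) is a sum over all ways of cutting vertices in two, with a factor $-1$ for each cut.

### B. The universal factors

Assume $N\ge2k$. Using (4), move all permutations in a term to the left. The term becomes $\mathcal Py_{j_1}\cdots y_{j_r}$, and each label $j_s$ stays in its own connected piece. It is shown in the Appendix that

$$
\tau(\mathcal Py_{j_1}\cdots y_{j_r})=\prod_\gamma\langle x^{|\gamma|-1}y^{r_\gamma}\rangle+O(1/N)+O(1/W). \tag{15}
$$

The product runs over the cycles $\gamma$ of $\mathcal P$, including fixed points, and $r_\gamma$ counts the factors $y$ with labels in $\gamma$. The last error term is present only for $r\ge2$. By (13), it is multiplied in (10) by at most $W^2|a|^2\Delta^{k-2}$. Hence both errors contribute $O(\eta\Delta^k)$. If $W=0$, the terms containing $y$ are absent.

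Once these errors are dropped, the weight of a partition is a product over its connected components. The weight of a component depends only on the relative order of its own letters. Let $L_n$ be the total weight of the connected structures on $n$ letters. By the exponential formula [17], the remaining sum in (10) equals $G^{(k)}(0)$, where

$$
\ln G(z)=\sum_{n\ge2}L_n\frac{z^n}{n!}. \tag{16}
$$

The $L_n$ can be evaluated in terms of the functions

$$
R_l(z)=\Big\langle\frac{y^l}{1-zx}\Big\rangle,\qquad l=0,1,2.
$$

*Chains.* The transpositions along a path, multiplied in any order, form a single cycle, since each one joins two different cycles. By (15), a path with $m$ edges and $l$ letters $y$ has the weight $\langle x^my^l\rangle$.

Let $z$ count the edges. An uncut chain gives $R_2$. Cutting $s\ge1$ vertices leaves two end pieces, each giving $R_1$, and $s-1$ inner pieces with at least one edge, each giving $R_0-1$. The total is

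$$
\Gamma(z)=R_2+R_1^2\sum_{s\ge1}(-1)^s(R_0-1)^{s-1}=R_2(z)-\frac{R_1(z)^2}{R_0(z)} . \tag{17}
$$

There are $2^{n-2}n!/2$ chains on $n$ given positions. Indeed, one orders the positions along the chain, orients each edge, and divides by two for reversal. The factor $2^{n-2}$ cancels $2^{-e(\omega)}$. Chains therefore contribute $\frac12z^2\,b^T\Gamma(zK)b$ to $\ln G$.

*Rings.* In the same way, there are $2^n(n-1)!/2$ rings on $n$ positions. Each of the $(n-1)!$ cyclic arrangements thus enters with the weight $1/2$.

For an uncut ring, the order of the factors matters. Suppose that the times at which the edges act have $d$ descents around the ring. Their product then has two cycles, of lengths $d$ and $n-d$ (see the Appendix). Its weight is $\langle x^{d-1}x'^{\,n-d-1}\rangle$, where $x'$ is an independent copy of $x$.

Deleting the last-acting edge identifies these arrangements with the permutations of $n-1$ symbols that have $d-1$ descents. Euler's generating function for descents [17] reads

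$$
\sum_{m\ge1}\frac{z^m}{m!}\sum_{t\in\mathcal S_m}x^{\operatorname{des}t}\,x'^{\,m-1-\operatorname{des}t}
=\frac{e^{xz}-e^{x'z}}{xe^{x'z}-x'e^{xz}} .
$$

Since $m=n-1$, the required series is the integral of this function from $0$ to $z$. It equals $-(xx')^{-1}\ln D$, where

$$
D(z;x,x')=\frac{xe^{x'z}-x'e^{xz}}{x-x'} . \tag{18}
$$

Values at $x=x'$ or $xx'=0$ are defined by continuity. In particular, $D(z;x,x)=e^{xz}(1-xz)$.

A ring cut at $s\ge1$ vertices falls into $s$ paths, whose weights do not depend on the arrangement. The sum over arrangements turns $z^n/n!$ into $z^n/n$. A set of cuts with one of them marked is specified by one of the $n$ vertices and an ordered list of the $s$ path lengths. The cut rings therefore give

$$
\sum_{s\ge1}\frac{(-1)^s}{s}(R_0-1)^s=-\ln R_0 ,
$$

from which the term with $n=1$ must be removed. Altogether, rings contribute $\operatorname{tr}\Phi(zK)$ to $\ln G$, with

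$$
\Phi(z)=\frac12\left[\langle x\rangle z-\ln R_0(z)-\Big\langle\frac{\ln D(z;x,x')}{xx'}\Big\rangle\right]. \tag{19}
$$

### C. The generating function

Adding the two contributions gives

$$
\boxed{\;G(z)=\exp\Big[\operatorname{tr}\Phi(zK)+\frac{z^2}{2}\,b^T\,\Gamma(zK)\,b\Big].\;} \tag{20}
$$

For $|z|\le1/4$, the power series give $|R_0-1|\le1/3$ and $|D-1|\le|xx'||z|^2$. Hence $\Phi$ and $\Gamma$ are analytic and bounded in this disk, uniformly in $\lambda$. Cauchy's estimate yields $|L_n|\le C\,n!\,(4\Delta)^n$ with an absolute constant $C$.

This bound and (13) also dispose of the case $N<2k$. There, both $\tau(H^k)$ and $G^{(k)}(0)$ are $O(\Delta^k)$, while $\eta>(2k)^{-1/2}$. The main result is thereby proved.

*For every $k$ there is a constant $C_k$ such that, for all $N\geq 3$, all Young diagrams, and all real couplings,*

$$
\boxed{\;\big|\tau(H^k)-G^{(k)}(0)\big|\le C_k\,\eta\,\Delta^k .\;} \tag{21}
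$$

Consider a sequence of multiplets with $\eta\to0$. Every subsequence has a further subsequence along which all $L_n/\Delta^n$ converge. By (21), the moments of $H/\Delta$ then converge too. The bound on $L_n$ makes the limiting moment generating function analytic near zero, so these moments determine a unique distribution. By the method of moments, the eigenvalue distribution of $H/\Delta$ converges weakly to the distribution with cumulants $\lim L_n/\Delta^n$.

Thus, two universal functions of the Young diagram, $\Phi$ and $\Gamma$, replace the universal factors of all orders. The remaining task is to diagonalize one $N\times N$ matrix, which is the same for all multiplets.

## IV. Multiplet line shapes for weakly interacting gases

### A. Spin-1/2 particles

Let $p=1/2+S/N$ and $q=1/2-S/N$. The contents of the last boxes of the two rows are $Np-1$ and $Nq-2$, and they differ by $2S+1$. The dimension formula $f_\lambda=N!(2S+1)/[(Np+1)!(Nq)!]$ gives their probabilities and variance,

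$$
w_1=p-\frac q{2S+1},\qquad w_2=q+\frac q{2S+1},\qquad v^2=4S(S+1)\,q\Big(p+\frac1N\Big). \tag{22}
$$

The two values $x^{(1)},x^{(2)}$ of $x$ equal $p,q$ up to $O(1/N)$. Moreover, $(w_1-p)(x^{(1)}-x^{(2)})=O(1/N)$. Hence $\langle x^n\rangle=p^{n+1}+q^{n+1}+O(1/N)$, uniformly in $S$. For a two-valued $c$, Eq. (17) reduces to

$$
W^2\Gamma(z)=\frac{v^2}{1-z\,(w_1x^{(2)}+w_2x^{(1)})}.
$$

With errors $O(1/N)$ in each Taylor coefficient of $\Phi$ and $\Gamma$, one obtains

$$
e^{\Phi(z)}\simeq\frac{e^{-pqz}}{\sqrt{1-2pqz}}\;\frac{p-q}{pe^{qz}-qe^{pz}},\qquad
W^2\Gamma(z)\simeq\frac{v^2}{1-2pqz}. \tag{23}
$$

Let $\kappa_\nu$ be the eigenvalues of $K$, and let $\tilde a_\nu$ be the components of $a$ in a real orthonormal eigenbasis. With (23), Eq. (20) is the moment generating function of the random variable

$$
\boxed{\;Z=\sum_\nu\Big[pq\,\kappa_\nu(g_\nu^2-1)+v\,\tilde a_\nu g_\nu+\kappa_\nu\big((p-q)l_\nu-q\big)\Big].\;} \tag{24}
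$$

All $g_\nu$ and $l_\nu$ are independent. Each $g_\nu$ is standard normal, and each $l_\nu$ takes the value $l=0,1,\dots$ with probability $(1-q/p)(q/p)^l$. At $S=0$, the product $(p-q)l_\nu$ is replaced by its limit, an exponential variable with mean $1/2$. The identification follows from a Gaussian integral over $g_\nu$ and a geometric sum over $l_\nu$.

Consequently, the $k$th moments of $H$ and $Z$ differ by $O(\eta\Delta^k)$ for every $S$. The Lévy distance between the distributions of $H/\Delta$ and $Z/\Delta$ tends to zero with $\eta$.

For $0<S<N/2$, Eq. (22) gives $v^2/W^2\ge\min(w_1,w_2)\ge q/2$. Therefore, for all $S$,

$$
\frac q2\,\Delta^2\le\operatorname{Var}Z=v^2|a|^2+pq(1+2pq)\operatorname{tr}K^2\le\Delta^2 . \tag{25}
$$

The scale $\Delta$ is thus comparable to the actual width whenever $q$ is bounded away from zero.

In physical terms, each eigenvector of $K$ carries a classical longitudinal fluctuation $g_\nu$ and a spin wave with $l_\nu$ quanta of energy $2S\kappa_\nu/N$. Such variables are familiar for product states [10]. Equation (24) shows that they also describe a single multiplet.

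### B. The condition for a Gaussian line

Let $\eta\to0$ and $\kappa=\max_\nu|\kappa_\nu|$. A line is called asymptotically Gaussian if every limit distribution of $H/\Delta$ is normal, with zero variance allowed. For $n\ge3$, Eq. (20) gives $L_n=O(\kappa^{n-2}\Delta^2)$. Hence $\kappa/\Delta\to0$ is sufficient for a Gaussian line, whatever the diagrams are.

As an example, let $J_{j,j+1}$ be independent centered normal variables of variance $1/(N-1)$, and let all other couplings vanish. In probability, $\operatorname{tr}K^2\to2$, $N^2|a|^2\to2$, $\kappa\to0$, and $\eta\to0$. The variance is

$$
L_2=v^2|a|^2+\tfrac12\big(1-2\langle x^2\rangle+\langle x\rangle^2\big)\operatorname{tr}K^2=1-\chi_2^2+o(1),
$$

since $\langle x\rangle=\chi_2$. This is the law found by Evans [9].

If all rows and columns of $\lambda$ have lengths $o(N)$, then $x\to0$ uniformly. In this case $\Phi\to z^2/4$ and $\Gamma-\langle y^2\rangle\to0$, so the line is Gaussian even when $\kappa$ is comparable to $\Delta$.

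For a gas with a fixed number of spin states, the sufficient condition is also necessary.

*Let the diagrams have at most $M$ rows and $\lambda_1\le(1-\epsilon)N$, with $M$ and $\epsilon>0$ fixed, and let $\eta\to0$. The line is asymptotically Gaussian if and only if*

$$
\kappa/\Delta\to0 . \tag{26}
$$

To prove necessity, let $\phi_4$ be the coefficient of $z^4$ in $\Phi$. Equations (17) and (20) give

$$
L_4=24\phi_4\operatorname{tr}K^4+12\big(\langle x^2y^2\rangle-\langle xy\rangle^2\big)|Kb|^2\ge24\phi_4\operatorname{tr}K^4 . \tag{27}
$$

If (26) fails, choose a subsequence along which $\kappa/\Delta$ stays away from zero, all scaled cumulants converge, and $\lambda_r/N\to\alpha_r$. Then $\sum_r\alpha_r=1$ and $\alpha_2>0$.

By the Vershik–Kerov theorem [18], the normalized character of an $(n+1)$-cycle tends to $\sum_r\alpha_r^{n+1}$. By (15), so does $\langle x^n\rangle$. Introduce the real symmetric matrix $A_{rs}=\alpha_r\delta_{rs}-\alpha_r\alpha_s$, for which

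$$
\det(1-zA)=\prod_r(1-z\alpha_r)\sum_s\frac{\alpha_s}{1-z\alpha_s}.
$$

Equation (19) then becomes

$$
\Phi(z)\to-\sum_{r<s}\ln D(z;\alpha_r,\alpha_s)-\frac12\ln\det(1-zA)-\frac z2\operatorname{tr}A . \tag{28}
$$

It follows that

$$
24\phi_4\to\sum_{r<s}\alpha_r\alpha_s(\alpha_r^2+4\alpha_r\alpha_s+\alpha_s^2)+3\operatorname{tr}A^4>0 .
$$

Since $\operatorname{tr}K^4\ge\kappa^4$, the limit has a positive fourth cumulant and is not normal. This proves the criterion.

The proof also shows that the fourth-order sum rule alone decides whether the line is Gaussian. De Jong [14] established a criterion of this type for quadratic forms of independent classical variables.

### C. Dense couplings

Return to spin 1/2. Suppose that, for a fixed $\epsilon>0$,

$$
|J_{ij}|\le J_0,\qquad \kappa\ge\epsilon NJ_0,\qquad |a|^2\ge\epsilon NJ_0^2,\qquad q\ge\epsilon .
$$

These conditions describe orbitals that overlap with many others, with exchange integrals that vary systematically from one orbital to another.

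Here $W$ is of order $S$, $\Delta^2$ is of order $N(N+S^2)J_0^2$, and $\rho_i^2=O[(N+S^2)J_0^2]$. Hence $\eta=O(N^{-1/2})$ uniformly in $S$, while $\kappa/\Delta$ is of order $(1+S^2/N)^{-1/2}$. By (26), *the line is asymptotically Gaussian if and only if $S/\sqrt N\to\infty$.*

The mean of $S(S+1)$ over all $2^N$ spin states is $3N/4$. The states with $S>s\sqrt N$ therefore form a fraction of at most $3/(4s^2)$. Most states thus belong to non-Gaussian multiplets.

For example, take $J_{ij}=(1+\theta\xi_i)(1+\theta\xi_j)$ with fixed $\theta\ne0$ and equal numbers of $\xi_j=+1$ and $\xi_j=-1$. Then $a=\theta\xi$. This vector is an eigenvector of $K$ with eigenvalue $\theta^2N+O(1)$, and all other eigenvalues are $O(1)$. For $S/\sqrt N\to s$, Eq. (24) gives the limit distribution

$$
\frac HN\;\longrightarrow\;\frac{\theta^2}{4}\big(g_1^2+g_2^2+g_3^2-3\big)+s\theta g_1 . \tag{29}
$$

This shifted noncentral chi-square law has a sharp lower edge at $-s^2-3\theta^2/4$ and an exponential upper tail. Neither feature can be inferred from the average energy and the width.

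### D. Accuracy and limitations

The order of the error in (21) cannot be improved in general. Take a periodic chain with $J_{j,j+1}=1$ and $S=0$. Then $a=0$ and $\operatorname{tr}K^3=O(1)$, while $\operatorname{tr}K^2$ and $\sum_{i,j}K_{ij}^3$ both equal $2N+O(1)$. By (15), $\chi_2=1/2$ and $\chi_4=\chi_{32}=\chi_{222}=1/8$, up to $O(1/N)$. Equation (12) gives $\tau(H^3)=-3N/4+O(1)$, whereas $G'''(0)=O(1)$. The difference is of the order $\eta\Delta^3$.

The estimate does not determine the line shape in three situations:

1. One orbital carries a finite share of $\Delta^2$, as for a star graph (compare Refs. [8,11]).
2. The term with $b$ carries a finite share of $\Delta^2$ while $W$ stays bounded. The commutators (4) are then not negligible.
3. The actual width is much smaller than $\Delta$. For spin 1/2 and small $\eta$, Eq. (25) confines this to nearly full polarization.

Equations (10) and (21) remain valid in all three. Multiple occupation of orbitals and transitions between different multiplets are not treated here.

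## Conclusions

The first- and second-order sum rules for a multiplet extend to all orders, for any Young diagram and any exchange integrals. The generating function (20) reproduces them with the uniform error bound (21). It depends on the multiplet through the contents and weights of the removable boxes, and on the orbitals through one vector and one $N\times N$ matrix. For spin-1/2 particles it gives the explicit line shape (24), which includes a spin-dependent field through (8). Criterion (26) identifies when a Gaussian with the known center and width describes the multiplet. For the dense couplings of Sec. IV C, this description fails in the multiplets that contain most of the states.

## Appendix: Traces and cycles of products of transpositions

**Proof of Eq. (15).** Let $I$ be a set of labels and $\mathcal P$ a permutation of $I$. Let $Q$ be a product of matrices $x_j$ and $y_j$ with $j\in I$. Both $|I|$ and the number of factors are bounded in terms of $k$. The following slightly more general relation will be proved:

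$$
\tau(\mathcal PQ)=\prod_\gamma\langle x^{|\gamma|-1+s_\gamma}y^{r_\gamma}\rangle+O(1/N)+O(1/W). \tag{A1}
$$

Here $s_\gamma$ and $r_\gamma$ count the factors $x$ and $y$ with labels in the cycle $\gamma$. The last error occurs only if $Q$ contains at least two factors $y$.

By (4), interchanging two neighboring factors changes $Q$ in norm by at most $2/W$ if both are of type $y$. Otherwise the change is at most $2/(N-1)$. The factors may therefore be reordered within the stated error.

Proceed by induction on $|I|$, the empty set being trivial. Choose $j\in I$ and put $I'=I\setminus\{j\}$. Reorder $Q$ as $h_jQ'$, where $h_j=h(x_j,y_j)$ is a monomial and $Q'$ has labels in $I'$ only. Any permutation that fixes all labels in $I'$ commutes with the permutations of $I'$. By (4), it also commutes with $x_i$ and $y_i$ for $i\in I'$.

Suppose first that $\mathcal Pj=j$. Conjugation by $\mathcal P_{jl}$ shows that $\tau(\mathcal Ph_lQ')$ is the same for all $l\notin I'$. The average of $h_l$ over these $l$ differs in norm by $O(1/N)$ from its average over all $N$ labels. The latter commutes with the whole group and equals $\langle h\rangle$ by Schur's lemma. Hence

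$$
\tau(\mathcal Ph_jQ')=\langle h\rangle\,\tau(\mathcal PQ')+O(1/N),
$$

and the induction hypothesis gives (A1).

Otherwise, let $i=\mathcal P^{-1}j$ and write $\mathcal P=\mathcal P'\mathcal P_{ij}$. The permutation $\mathcal P'$ fixes $j$ and is obtained from $\mathcal P$ by deleting $j$ from its cycle. By (4),

$$
\mathcal Ph_jQ'=\mathcal P'h_i\mathcal P_{ij}Q'.
$$

The label $j$ now appears only in $\mathcal P_{ij}$, and it can be replaced under the trace by any $l\notin I'$. The average of $\mathcal P_{il}$ over these $l$ is $x_i+O(1/N)$ in norm. Therefore

$$
\tau(\mathcal Ph_jQ')=\tau(\mathcal P'h_ix_iQ')+O(1/N).
$$

The cycle has lost one label and gained one factor $x$, so the product in (A1) is unchanged. This completes the induction.

**Cycles of a ring.** Number the vertices modulo $n$, and let the transposition $(s,s+1)$ act at time $t_s$. Call the vertex $s$ a descent if $t_s<t_{s-1}$.

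A label starting at a descent first moves forward. On reaching a vertex $s'$, it moves on exactly when $t_{s'}>t_{s'-1}$. It therefore stops at the next descent. Likewise, a label starting at any other vertex moves backward and stops at the first vertex it meets that is not a descent. The $d$ descents thus form one cycle, and the other $n-d$ vertices form a second one.

## References

[1] W. Heitler, Z. Phys. **46**, 47 (1927).

[2] V. A. Yurovsky, Phys. Rev. A **91**, 053601 (2015), arXiv:1501.06182.

[3] V. A. Yurovsky, Phys. Rev. A **92**, 033618 (2015), arXiv:1506.01268.

[4] K. K. Mon and J. B. French, Ann. Phys. (N.Y.) **95**, 90 (1975).

[5] J. Karwowski, F. Rajadell, J. Planelles, and V. Mas, At. Data Nucl. Data Tables **61**, 177 (1995).

[6] M. Vyas, N. D. Chavda, V. K. B. Kota, and V. Potbhare, arXiv:1010.6054.

[7] M. Hartmann, G. Mahler, and O. Hess, Lett. Math. Phys. **68**, 103 (2004); J. P. Keating, N. Linden, and H. J. Wells, arXiv:1403.1114.

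[8] L. Erdős and D. Schröder, arXiv:1407.1552.

[9] S. N. Evans, Ann. Probab. **37**, 726 (2009), arXiv:0708.1776.

[10] M. Guţă and C. Butucea, arXiv:1004.2452.

[11] J. Campbell, C. Köstler, and A. Nica, arXiv:2203.01763.

[12] D. Neill, H. Liu, J. Martin, and A. Roggero, arXiv:2406.18677.

[13] W. Hoeffding, Ann. Math. Stat. **19**, 293 (1948).

[14] P. de Jong, Probab. Theory Relat. Fields **75**, 261 (1987).

[15] A. Okounkov, *On the representations of the infinite symmetric group*, arXiv:math/9803037.

[16] A.-A. A. Jucys, Rep. Math. Phys. **5**, 107 (1974); G. E. Murphy, J. Algebra **69**, 287 (1981).

[17] R. P. Stanley, *Enumerative Combinatorics*, Vols. 1 and 2 (Cambridge University Press, Cambridge, 2012 and 1999).

[18] A. M. Vershik and S. V. Kerov, Funct. Anal. Appl. **15**, 246 (1981).
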